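\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\title{A short proof of Hamiltonian unknottedness for fibered monotone tori in $S^2\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Diff}{\mathrm{Diff}}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short proof of the Cieliebak--Schwingenheuer criterion for a
monotone Lagrangian torus in $S^2\times S^2$ to be Hamiltonian isotopic to
the Clifford torus. The required deformation of symplectic forms consists
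of two straight line segments.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $M=S^2\times S^2$ carry the symplectic form $\om_\std=\sigma\oplus\sigma$,
where $\sigma$ is the round area form of total area $1$. Lagrangian spheres
in $M$ are unique up to Hamiltonian isotopy (Hind~\cite{Hind}), and
Lagrangian tori are unique up to Lagrangian isotopy (Dimitroglou Rizell,
Goodman and Ivrii~\cite{DGI}). Hamiltonian uniqueness fails for tori, even
for {\em monotone} ones, those whose Maslov class and area class are
positively proportional on $\pi_2(M,L)$. Besides the {\em Clifford torus}
$L_\std=E\times E$, where $E\subset S^2$ is the equator, there is the exotic
torus of Chekanov--Schlenk~\cite{ChS} and Entov--Polterovich~\cite{EP}, and
Vianna~\cite{Via} has found infinitely many more. This paper concerns a
criterion that singles out the Clifford torus among them.

Put $A=[S^2\times\pt]$ and $B=[\pt\times S^2]$. All symplectic surfaces will
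be closed and oriented by the symplectic form. Following~\cite{CS}, where
the notion is traced to Ivrii's thesis, we say that a monotone Lagrangian
torus $L\subset M$ is {\em fibered by $\FF$ and $\Sigma$} if
\begin{itemize}
\item $\FF$ is a foliation of $M$ by symplectic spheres of class $B$, each of
which meets $L$ in a (possibly empty) union of disjoint smoothly embedded
circles;
\item $\Sigma\subset M\setminus L$ is a symplectic surface of class $A$
transverse to $\FF$.
\end{itemize}
A leaf that meets $L$ then does so in a single circle, and it meets $\Sigma$
in a single point (Lemma~\ref{lem:fibration}). Of the two closed disks into
which the circle divides the leaf, take the one containing this point, and
let $T$ be the union of these disks. Every monotone torus is
fibered~\cite[Theorem~D]{DGI}. The following result is due to Cieliebak and
Schwingenheuer~\cite[Theorem~1.1]{CS}; see also~\cite{Sch}.

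\begin{theorem}[Main Theorem]\label{thm:main}
Suppose that the monotone Lagrangian torus $L\subset(M,\om_\std)$ is fibered
by $\FF$ and $\Sigma$, and that $M\setminus(\Sigma\cup T)$ contains a
symplectic surface $\Sigma'$ of class $A$ transverse to $\FF$. Then a
Hamiltonian diffeomorphism of $M$ takes $L_\std$ to $L$.
\end{theorem}

Kim~\cite{Kim} used this criterion to show that all real Lagrangian tori in
$M$ are Hamiltonian isotopic to $L_\std$. The proof in~\cite{CS} studies the
holonomy of the symplectic connection defined by $\FF$. It normalises the
symplectic form near a leaf and near $\Sigma\cup\Sigma'$, contracts a loop of
symplectomorphisms of an annulus, and uses inflation to make room for a
correction term that cancels the holonomy. Another approach to criteria of
this kind goes through the classification of Lagrangian tori in convex
domains of $T^*T^2$, which rests on neck-stretching;
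see~\cite{DGI}, \cite[Theorem~B]{DR1} and~\cite[Theorem~2.5]{DR2}.
Our proof needs none of these constructions. Apart from standard
differential topology, it quotes Smale's theorem on diffeomorphisms of $S^2$
and, in its last lines, Gromov's theorem on symplectomorphisms of $M$. Both
are also used in~\cite{CS}.

Here is the idea. A diffeomorphism turns $\FF$ into the vertical foliation,
$L$ into $L_\std$, and $\Sigma,\Sigma'$ into the horizontal spheres through
the two poles (Sections~\ref{sec:fibered} and~\ref{sec:stand}). It turns
$\om_\std$ into some symplectic form $\om$ which is positive on all vertical
spheres and on the horizontal spheres near the poles. If an area form $\rho$
on $S^2$ has nearly all its mass close to the poles, then
$$
   \om\wedge(\sigma\oplus\rho)>0 .
$$
In dimension four this inequality makes the segment from $\om$ to
$\sigma\oplus\rho$ symplectic, and a second segment leads on to $\om_\std$.
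All these forms vanish on $L_\std$. Since there is a symplectic section on
{\em each} side of $L$, we can give both hemispheres $\rho$-area $1/2$. Then
the relative cohomology class is constant along the path, and Moser's
argument applies (Section~\ref{sec:deform}).

\begin{remark}
The smooth normalisation at the beginning and the use of Gromov's theorem at
the end follow~\cite{CS}. So does the idea of adding equal amounts of area
transverse to the two sections, which adapts the inflation of Lalonde and
McDuff~\cite{LM}. Adding a large form from the base goes back to
Thurston~\cite{Thu}, and McDuff~\cite[Section~4]{McD} uses it to connect
symplectic forms compatible with a fibration. Linear interpolation to a split
form is familiar from Gromov's work on $S^2\times S^2$, where all the vertical
and horizontal spheres are symplectic; see~\cite[Section~9.4]{MS}. What we
add is Proposition~\ref{prop:segment}. It shows that one can inflate by a
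form $\beta$ which is itself symplectic and split, with no prior normalisation
of $\om$. The family $(\om+c\beta)/(1+c)$ can then be followed all the way to
$c=\infty$, where $\om$ has disappeared together with its holonomy.
\end{remark}

\section{Fibered Lagrangian tori}\label{sec:fibered}

We first record what the definition implies about the position of $L$.
Since $A$ has Maslov index $2c_1(A)=4$ and area $1$, monotonicity means
\begin{equation}\label{eq:monotone}
   \mu(D)=4\int_D\om_\std\qquad\text{for all }D\in\pi_2(M,L).
\end{equation}

\begin{lemma}\label{lem:fibration}
Let the monotone torus $L$ be fibered by $\FF$ and $\Sigma$.

(a) The leaves of $\FF$ are the fibres of a smooth fibre bundle
$p:M\to S^2$. Every symplectic surface of class $A$ transverse to $\FF$ is a
section of $p$.

(b) Each fibre meets $L$ in at most one circle.

(c) The set $p(L)$ is an embedded circle, and $p:L\to p(L)$ is a submersion.
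\end{lemma}

\begin{proof}
(a) The leaves are compact and simply connected, so by Reeb stability they
are the fibres of a bundle over a closed surface. This surface is simply
connected because $M$ is, so it is $S^2$. A symplectic surface of class $A$ is
connected, since the areas of its components are positive integers with sum
$1$. If it is transverse to $\FF$, then it covers $S^2$ and is therefore a
section.

(b) We use the area argument of~\cite[Lemma~2.5]{CS}. As $L$ is orientable,
its Maslov indices are even. By~\eqref{eq:monotone}, a disk in a fibre with
boundary on $L$ thus has area at least $1/2$. Two disjoint circles would
bound two disjoint closed disks in the fibre, and these have total area less
than $1$.

(c) The kernel of $d(p|_L)$ at any point contains the tangent line of the
circle through that point. It is no larger, because the fibres are symplectic
and $L$ is Lagrangian. So $p|_L$ has constant rank one, and by (b) its
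nonempty fibres are the leaves of a foliation of $L$. Given such a leaf $C$,
choose an open arc $I\subset L$ which meets $C$, is transverse to this
foliation, and is so short that $p$ embeds it. The leaves through $I$ fill an
open set $V\supset C$ with $p(V)=p(I)$, and the compact set $p(L\setminus V)$
misses the point $p(C)$. Hence $p(L)$ agrees with the arc $p(I)$ near $p(C)$.
So $p(L)$ is a closed connected $1$-dimensional submanifold, onto which $p|_L$
is a submersion.
\end{proof}

\section{Standardisation}\label{sec:stand}

Write $p_1,p_2:M\to S^2$ for the two projections, $N,S\in S^2$ for the poles,
and
$$
   S_0=S^2\times\{S\},\qquad S_\infty=S^2\times\{N\}.
$$
Let $G$ be the group of orientation preserving diffeomorphisms of $S^2$ fixing
$N$ and $S$, and let $G_E\subset G$ be the subgroup mapping $E$ to itself.
Both contain the group $SO(2)$ of rotations about the polar axis. By Smale's
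theorem, $SO(2)\hookrightarrow G$ is a weak homotopy equivalence and $G_E$ is
path connected; see Lemma~\ref{lem:groups}. As usual, continuous
trivialisations and homotopies with values in these groups can be taken
smooth. The next statement corresponds to~\cite[Proposition~3.2]{CS}.

\begin{proposition}\label{prop:model}
Under the hypotheses of Theorem~\ref{thm:main} there is a diffeomorphism
$\phi$ of $M$, acting trivially on homology, which maps the fibres of $p_1$
to the leaves of $\FF$ and satisfies
$$
   \phi(S_0)=\Sigma,\qquad \phi(S_\infty)=\Sigma',\qquad \phi(L_\std)=L .
$$
\end{proposition}

\begin{proof}
Compose the map $p$ of Lemma~\ref{lem:fibration} with a diffeomorphism of the
base so that $p(L)=E$ and $p|_\Sigma$ preserves orientation. Vector fields on
the base lift to vector fields tangent to the disjoint sections $\Sigma$ and
$\Sigma'$. By Lemma~\ref{lem:fibration}(c), vector fields on $E$ have lifts to
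$p^{-1}(E)$ which are also tangent to $L$. The flows of such lifts give local
trivialisations. So $(M,\Sigma,\Sigma')\to S^2$ is a bundle with fibre
$(S^2,S,N)$ and structure group $G$. In each fibre over $E$ the torus $L$
separates $\Sigma$ from $\Sigma'$, because $\Sigma'\cap T=\emptyset$. So the
restriction to $E$, together with $L$, is a bundle with fibre $(S^2,S,N,E)$
and structure group $G_E$.

{\em Step 1: the sections. }The structure group of the first bundle reduces to
$SO(2)$. The associated plane bundle is the normal bundle of $\Sigma$, whose
Euler number is $A\cdot A=0$. Hence the first bundle is trivial: there is a
diffeomorphism $\phi_1$ of $M$, orientation preserving on fibres, with
$p\circ\phi_1=p_1$, $\phi_1(S_0)=\Sigma$ and $\phi_1(S_\infty)=\Sigma'$.

{\em Step 2: the torus. }The second bundle is trivial because $G_E$ is path
connected. Comparing a trivialisation of it with $\phi_1$, we get a smooth
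loop $g:E\to G$ such that
$$
   \phi_1^{-1}(L)=\{(z,g_z(w))\mid z,w\in E\}.
$$
This set is unchanged if we multiply $g$ on the right by a loop of rotations.
Since $\pi_1SO(2)\to\pi_1G$ is onto, we may therefore assume that $g$ is
contractible. Extend it over both hemispheres to a smooth map $g:S^2\to G$ and
set $\phi(z,w):=\phi_1(z,g_z(w))$. This diffeomorphism maps the fibres, the
sections and the torus as required. It respects the orientations of the
fibres and of $S_0$, so $\phi_*B=B$ and $\phi_*A=[\Sigma]=A$.
\end{proof}

\section{Deforming the symplectic form}\label{sec:deform}

For $2$-forms $\tau,\rho$ on $S^2$ we write
$\tau\oplus\rho=p_1^*\tau+p_2^*\rho$. Any such form vanishes on $L_\std$. We
orient $M$ by $\nu:=p_1^*\sigma\wedge p_2^*\sigma$ and denote the closed
hemispheres by $D_+\ni N$ and $D_-\ni S$.

\subsection{A special split form}

The following observation is the heart of the proof.

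\begin{proposition}\label{prop:segment}
Let $\om$ be a symplectic form on $M$ with $\om\wedge\om>0$ which is positive
on all fibres of $p_1$ and on $S_0$ and $S_\infty$. Then there is a positive
area form $\rho$ on $S^2$ with $\int_{D_+}\rho=\int_{D_-}\rho=1/2$ such that
$$
   (1-t)\,\om+t\,(\sigma\oplus\rho)
$$
is symplectic for all $t\in[0,1]$.
\end{proposition}

\begin{proof}
Define functions $u,v$ on $M$ by
$$
   \om\wedge p_1^*\sigma=u\,\nu,\qquad \om\wedge p_2^*\sigma=v\,\nu .
$$
Then $\om$ restricts to $u\sigma$ on each sphere $\{z\}\times S^2$ and to
$v\sigma$ on each sphere $S^2\times\{w\}$. Thus $u>0$ on $M$, and $v>0$ on
$S^2\times U_\pm$ for sufficiently small open disks $U_\pm\subset D_\pm$ around
the poles. By compactness there is an $\eps\in(0,1)$ with $u+\eps v>0$ on $M$.
Choose smooth functions $\chi_\pm\geq0$ on $S^2$ with support in $U_\pm$ and
$\int_{S^2}\chi_\pm\sigma=(1-\eps)/2$, and put
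$$
   \rho:=(\eps+\chi_++\chi_-)\,\sigma,\qquad \beta:=\sigma\oplus\rho .
$$
The form $\rho$ is positive and gives each hemisphere area $1/2$. Since $v>0$
wherever $\chi_\pm\circ p_2\neq0$, we have
$$
   \om\wedge\beta
   =\Bigl((u+\eps v)+\bigl((\chi_++\chi_-)\circ p_2\bigr)\,v\Bigr)\,\nu>0 .
$$
Consequently, for all $t\in[0,1]$,
$$
   \bigl((1-t)\om+t\beta\bigr)^2
   =(1-t)^2\,\om\wedge\om+2t(1-t)\,\om\wedge\beta+t^2\,\beta\wedge\beta>0 .
$$
\end{proof}

\subsection{Keeping the torus fixed}

Fix a point $e\in E$. We call $D_\pm\times\{e\}$ and $\{e\}\times D_\pm$ the
{\em four basic disks}. Their boundaries lie on $L_\std$ and generate
$H_1(L_\std)$. We need the following relative version of Moser's
argument~\cite{Mos}.

\begin{lemma}\label{lem:moser}
Suppose that the forms $\om_t=(1-t)\om_0+t\om_1$, $t\in[0,1]$, are symplectic,
vanish on $L_\std$, and give each basic disk area $1/2$. Then there is a
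diffeomorphism $\psi$ of $M$, isotopic to the identity, with
$\psi^*\om_1=\om_0$ and $\psi(L_\std)=L_\std$.
\end{lemma}

\begin{proof}
Each of the classes $A,B$ is the sum of two basic disks, so
$\om_1-\om_0=d\alpha$ for a $1$-form $\alpha$. The pullback of $\alpha$ to
$L_\std$ is closed. By Stokes' theorem it integrates to zero over the
boundaries of the basic disks, so it equals $dh$ for a function $h$ on
$L_\std$. Extending $h$ to $M$ and subtracting $dh$, we arrange that $\alpha$
vanishes on $TL_\std$.

Define $X_t$ by $\iota_{X_t}\om_t=-\alpha$. Along $L_\std$ this vector field is
$\om_t$-orthogonal to $TL_\std$, hence tangent to the Lagrangian $L_\std$. Its
flow $\psi_t$ therefore preserves $L_\std$, and
$\frac{d}{dt}\psi_t^*\om_t=\psi_t^*(d\iota_{X_t}\om_t+d\alpha)=0$.
Take $\psi=\psi_1$.
\end{proof}

\subsection{Proof of the main theorem}

To pass from a symplectomorphism to an isotopy we use the following result;
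see also~\cite[Section~9.5]{MS}.

\begin{theorem}[Gromov~\cite{Gro}]\label{thm:gromov}
The group of symplectomorphisms of $(M,\om_\std)$ that induce the identity on
homology is connected by smooth paths.
\end{theorem}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Take $\phi$ from Proposition~\ref{prop:model} and set $\om:=\phi^*\om_\std$.
The form $\om$ is nondegenerate on $M$, on the fibres of $p_1$, and on $S_0$
and $S_\infty$. Being cohomologous to $\om_\std$, it induces the standard
orientation on each of them. So Proposition~\ref{prop:segment} provides a form
$\beta=\sigma\oplus\rho$ such that the segment from $\om$ to $\beta$ is
symplectic. The segment from $\beta$ to $\om_\std$ consists of the forms
$\sigma\oplus\bigl((1-t)\rho+t\sigma\bigr)$ and is symplectic as well.

All forms on these two segments vanish on $L_\std$. The Maslov index of a basic
disk is an integer that varies continuously along this path of forms, and it
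equals $2$ for $\om_\std$. Hence it equals $2$ for $\om$. Pulling
back~\eqref{eq:monotone} by $\phi$, we see that each basic disk has $\om$-area
$1/2$. By construction it also has area $1/2$ for $\beta$ and for $\om_\std$.

We can thus apply Lemma~\ref{lem:moser} to both segments. This gives a
diffeomorphism $\psi$, isotopic to the identity, with $\psi^*\om=\om_\std$ and
$\psi(L_\std)=L_\std$. Then $\phi\circ\psi$ is a symplectomorphism of
$(M,\om_\std)$ which acts trivially on homology and maps $L_\std$ to $L$. By
Theorem~\ref{thm:gromov} it is symplectically isotopic to the identity, and
the isotopy is Hamiltonian because $H^1(M;\mathbb{R})=0$.
\end{proof}

\begin{remark}
(a) The fact that $\Sigma'$ is symplectic is what allows the term $\chi_+$ in
the proof of Proposition~\ref{prop:segment}. Using $\chi_-$ alone, one still
gets a symplectic segment. But then $\{e\}\times D_+$ ends up with area
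$\eps/2$, and Lemma~\ref{lem:moser} does not apply.

(b) Along both segments, the fibres of $p_1$ and the sections $S_0,S_\infty$
stay symplectic and $L_\std$ stays monotone. Moreover, the construction of
$\phi$ and of the segments uses only the cohomology class of the ambient form
and the relation~\eqref{eq:monotone}. So the argument also proves that every
relative symplectic fibration in the sense of~\cite{CS} is deformation
equivalent to the standard one~\cite[Theorem~4.11]{CS}.
\end{remark}

\appendix

\section{Two groups of diffeomorphisms of the sphere}\label{app:groups}

We derive here the two standard facts used in Section~\ref{sec:stand}. All
groups carry the $C^\infty$ topology. For a closed disk $D$, let
$\Diff(D,\p D)$ be the group of diffeomorphisms supported in its interior.

\begin{theorem}[Smale~\cite{Sma}]\label{thm:smale}
The inclusion $SO(3)\hookrightarrow\Diff^+(S^2)$ is a homotopy equivalence,
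and $\Diff(D,\p D)$ is contractible.
\end{theorem}

\begin{lemma}\label{lem:groups}
(a) The inclusion $SO(2)\hookrightarrow G$ is a weak homotopy equivalence.

(b) The group $G_E$ is path connected.
\end{lemma}

\begin{proof}
(a) Let $Q$ be the space of ordered pairs of distinct points of $S^2$.
Evaluation at $(N,S)$ gives a fibration $G\to\Diff^+(S^2)\to Q$. It contains
the fibration $SO(2)\to SO(3)\to S^2$, where $S^2\subset Q$ is the set of
antipodal pairs. The inclusion $S^2\subset Q$ is a homotopy equivalence, being
a section of the first projection $Q\to S^2$, which has contractible fibres.
Now apply Theorem~\ref{thm:smale} and the five lemma.

(b) An element $g\in G_E$ preserves each hemisphere, and hence the orientation
of $E$. Since $\Diff^+(S^1)$ is connected and tubular neighbourhoods are unique
up to isotopy, we can deform $g$ in $G_E$ until it is the identity near $E$.
Its restriction to each hemisphere $D=D_\pm$ then lies in the fibre, over the
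pole, of the map $\Diff(D,\p D)\to\operatorname{int}D$ given by evaluation at
the pole. This map is a Serre fibration with contractible base and total
space, so its fibre is path connected. Joining both restrictions to the
identity in these fibres gives a path in $G_E$ from $g$ to the identity.
\end{proof}

\end{document}
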